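\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\newtheorem{pro}[Le]{Proposition}
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Bem}[Le]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Multiplicity-Free Diagram Characters]{On Multiplicity-Free Diagram Characters And Bounded Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of multiplicity-free skew characters of the symmetric group to the characters of arbitrary diagrams. There are exactly eighteen minimal forbidden subdiagrams, the largest with seven rows and seven columns (Theorem~\ref{main}). We also solve the problem in any finite number of variables. For every $M$ we show that the diagrams with all multiplicities at most $M$ are described by finitely many forbidden subdiagrams (Theorem~\ref{finite}). This proves a conjecture of Billey and Pawlowski on Stanley symmetric functions. The classification also applies to the quantum Schubert calculus of Grassmannians.
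\end{abstract}
\maketitle

\section{Introduction}
Every finite set of boxes $D$ defines a character $[D]=\sum_\nu \mult(D,\nu)[\nu]$ of a symmetric group \cite{JP}, and for $D=\lambda/\mu$ this is the skew character. In this paper we determine all $D$ for which $[D]$ is multiplicity-free (Theorem~\ref{main}). No combinatorial rule for the numbers $\mult(D,\nu)$ is needed. Instead we prove an inequality (Theorem~\ref{glue}) which allows us to cut a diagram along a single row or column. We then show that a multiplicity-free diagram which cannot be cut is a skew diagram.

Stembridge \cite{Ste} classified the multiplicity-free products of Schur functions. Gutschwager \cite{Gut} did this for skew characters, and Thomas and Yong \cite{TY} for the equivalent products of Schubert classes. We use their theorem and do not reprove it. We also follow \cite{Gut} in reducing the cases with multiplicity to a few small diagrams. Gao, Hodges and Orelowitz \cite{GHO} extended the classification to skew Schur polynomials in $m$ variables. In Section~\ref{sec:var} we give a criterion for every diagram and every $m$ (Theorem~\ref{variables}).

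The diagrams of permutations give the Stanley symmetric functions. Billey and Pawlowski \cite[Section 7]{BP} showed that the permutations with all multiplicities at most $M$ are closed under taking patterns. They conjectured that for every $M$ this class is defined by finitely many forbidden patterns, and that for $M=1$ patterns of length at most $11$ suffice. In Section~\ref{sec:bounded} we prove the finiteness for arbitrary diagrams (Theorem~\ref{finite}), which gives their first conjecture. For $M\geq2$ the proof provides no explicit list or bound. For $M=1$ the optimal length turns out to be $14$ rather than $11$ (Corollary~\ref{stanley}).

Finally we determine when the coefficient of $q^d$ in a quantum product of two Schubert classes is multiplicity-free (Corollary~\ref{quantum}). The case $d=0$ is the problem solved in \cite{Gut,TY}.

\section{Notation and symmetries of diagram characters}
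A \textbf{diagram} $D$ is a finite $0/1$-matrix, considered up to permutations of its rows and of its columns. Its entries $1$ are its boxes. Rows and columns are called \textbf{lines}. A \textbf{subdiagram} is obtained by deleting lines, and $D|R$ is the subdiagram formed by the rows in $R$ and all columns. We write $D^T$ for the transpose and $\overline D$ for the complement, in which $0$ and $1$ are exchanged.

We view a row as the set of columns in which it has a box, and a column as a set of rows. Inclusions between lines, and the words \emph{equal} and \emph{distinct}, always refer to these sets. A \textbf{twin} of a line is another line equal to it. A chain is a family of rows, or of columns, any two of which are comparable under inclusion.

If $D$ has $n$ boxes, $[D]$ is the character of the left ideal of $\mathbb CS_n$ generated by the Young symmetrizer of $D$. We put
\[ s_D=\sum_\nu\mult(D,\nu)s_\nu,\qquad \mult(D)=\max_\nu\mult(D,\nu),\]
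and call $D$ multiplicity-free if $\mult(D)=1$. For a skew diagram $s_D$ is the skew Schur function \cite{JP}.

We use the following standard model of the Schur module of $D$ (see \cite{Mag,RS}). Let $X$ be a matrix of indeterminates with one row $X_r\in\mathbb C^m$ for each row $r$ of $D$. For each column $c$ of $D$ choose a $|c|\times|c|$ minor of $X$ on the rows in $c$, and multiply these minors. Let $P_D(m)$ be the span of all such products. The group $GL_m$ acts on it by right multiplication of $X$, and the character is $s_D(x_1,\dots,x_m)$. So for $m\geq l(\nu)$ the number $\mult(D,\nu)$ is the dimension of
\[H_D(\nu)=\{f\in P_D(m): f(Xb)=b_{11}^{\nu_1}\cdots b_{mm}^{\nu_m}f(X)\text{ for upper triangular }b\}.\]
No constituent of $[D]$ has more rows than $D$.

To \textbf{uncross} two rows, or two columns, is to replace them by their intersection and their union. The following facts are known (see \cite{JP,Mag,BP}), and we recall the short arguments.

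\begin{Le}\label{basic}
Let $D$ be a diagram.
\begin{enumerate}
\item $\mult(D^T,\nu')=\mult(D,\nu)=\mult(\overline D,\nu^\vee)$, where $\nu^\vee$ is the rotated complement of $\nu$ in a rectangle of the size of the matrix $D$.
\item If $D^+$ arises by adding a column with $t$ boxes, then $\mult(D,\nu)\leq\mult(D^+,\nu+(1^t))$. For a row the same holds with $\nu\cup(t)$. Empty and full lines do not affect $\mult(D)$.
\item If $D_1$ arises from $D$ by uncrossing, then $\mult(D_1,\nu)\leq\mult(D,\nu)$.
\item If the columns, or the rows, of $D$ are divided into two subdiagrams $D_1,D_2$, then $s_{D_1}s_{D_2}-s_D$ is Schur positive. It is zero if no line has boxes in both.
\end{enumerate}
\end{Le}
\begin{proof}
Transposition multiplies $[D]$ by the sign character. For square $X$, Jacobi's identity for complementary minors identifies $P_{\overline D}$ with the dual of $P_D$, twisted by a power of the determinant. This gives (1), and by transposition we need only one version of each remaining statement.

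For (2) multiply by the minor on the new column and the first $t$ coordinates. If the column is full, we may take $m=t$, and this multiplication is bijective. For (3), with rows $r,r'$, substitute $X_r+zX_{r'}$ for $X_r$ and take the coefficient of $z^{|r\setminus r'|}$. This is an equivariant surjection $P_D(m)\to P_{D_1}(m)$. For (4), multiplication maps $P_{D_1}(m)\otimes P_{D_2}(m)$ onto $P_D(m)$, bijectively if the factors involve disjoint sets of variables.
\end{proof}

By (2), passing to a subdiagram does not increase $\mult(D)$. Also by (2), the partition formed by the row lengths of $D$ occurs in $[D]$.

A skew diagram $\lambda/\mu$ is basic if it has no empty line, and proper if it is neither a partition nor a rotated partition. Let $\nu$ be the rotated complement of $\lambda$ in the bounding rectangle. The inner and outer boundaries of $\lambda/\mu$ are lattice paths between two opposite corners of this rectangle. Let $s_{in}$ and $s_{out}$ be the lengths of their shortest straight segments. A fat hook is a partition with exactly two part sizes. The classification for skew diagrams reads as follows \cite{Gut,TY}.

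\begin{Sa}\label{skew}
A basic proper skew diagram is multiplicity-free if and only if, up to exchanging $(\mu,s_{in})$ with $(\nu,s_{out})$, the partition $\mu$ is a rectangle and one of the following holds:
\begin{enumerate}
\item $s_{in}=1$;
\item $s_{in}=2$ and $\nu$ is a fat hook;
\item $s_{out}=1$ and $\nu$ is a fat hook;
\item $\nu$ is a rectangle.
\end{enumerate}
\end{Sa}

In particular \cite{Ste}, $s_\alpha s_\beta$ is multiplicity-free if $\alpha$ has one row, or if $\alpha$ is a rectangle with two rows and $\beta$ has at most two part sizes. By Lemma~\ref{basic}, every diagram with at most two rows or at most two columns is multiplicity-free.

\section{Multiplicity-free diagram characters}
We begin with the inequality on which the classification rests. For two sets of rows we write $R^-\preceq R^+$ if every row of $R^-$ is contained in every row of $R^+$.

\begin{Sa}\label{glue}
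Let the rows of $D$ be divided into $R^-$, a single row $r$, and $R^+$, where $R^-\preceq R^+$. Then
\[\mult(D)\leq\mult\bigl(D|(R^-\cup\{r\})\bigr)\cdot\mult\bigl(D|(R^+\cup\{r\})\bigr).\]
\end{Sa}
\begin{proof}
Number the rows $1,\dots,k$ so that $R^+=\{1,\dots,p\}$ and $r=p+1$, and take $m=k$. Call a column \emph{long} if it meets $R^-$, and \emph{short} otherwise. A long column contains $R^+$. Let $G_1,G_2\subseteq GL_k$ be the general linear groups on the coordinates $1,\dots,p+1$ and $p+1,\dots,k$. Let $U_1,U_2$ be their lower unitriangular subgroups, and let $\varepsilon_1,\dots,\varepsilon_k$ be the standard row vectors.

A function $f\in H_D(\nu)$ is determined by its values on lower unitriangular matrices. It does not change if we add a multiple of a row in $R^+$ to a row in $R^-$. Hence on these matrices it does not depend on the first $p$ coordinates of the rows in $R^-$. So $f$ is determined by the function
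\[F(u_1,u_2)=f(u_1u_2)=f(u_2u_1),\qquad u_1\in U_1,\ u_2\in U_2.\]

Fix $u_2$ and consider $g\mapsto f(u_2g)$ on $G_1$. It is a highest weight vector of weight $(\nu_1,\dots,\nu_{p+1})$, or zero. A short column contributes a minor of $g$ on the same rows. For a long column $c$, the exterior product of the corresponding rows of $u_2$ is
\[\varepsilon_1\wedge\dots\wedge\varepsilon_p\wedge(\varepsilon_{p+1}\wedge\omega+\omega').\]
Here $\omega,\omega'$ involve only $\varepsilon_{p+2},\dots,\varepsilon_k$, and $\omega'=0$ if $r\in c$. So $c$ contributes a multiple of $\det g$ or of a minor of $g$ on the rows $R^+$, and the latter is possible only if $r\notin c$.

Thus our function lies in $\sum_tP_{D_t}(p+1)$. The diagram $D_t$ has rows $R^+\cup\{r\}$ and consists of the short columns, $t$ columns equal to $R^+$, and full columns for the remaining long ones. The number $t$ is at most the number of long columns which miss $r$. Up to full columns, $D_t$ is therefore a subdiagram of $D|(R^+\cup\{r\})$. The summands have different degrees, so $\nu$ determines $t$. Hence all functions $F(\,\cdot\,,u_2)$, for all $f$ and $u_2$, lie in one space $V_1$ of dimension at most $\mult(D|(R^+\cup\{r\}))$.

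Now fix $u_1$ and consider $g\mapsto f(u_1g)$ on $G_2$. A long column $c$ contributes a multiple of a minor of $g$ on the rows $c\setminus R^+$. A short column $c$ contributes a constant or a multiple of an entry in row $r$ of $g$, and the latter is possible only if $r\in c$. As before, the degree determines a subdiagram of $D|(R^-\cup\{r\})$ for which our function is a highest weight vector of weight $(\nu_{p+1},\dots,\nu_k)$, or zero. So all functions $F(u_1,\,\cdot\,)$ lie in one space $V_2$ of dimension at most $\mult(D|(R^-\cup\{r\}))$.

It follows that $f\mapsto F$ embeds $H_D(\nu)$ into $V_1\otimes V_2$.
\end{proof}

The \textbf{row graph} of $D$ has the rows as vertices, and two rows are adjacent if they are incomparable. The \textbf{column graph} is defined in the same way. A \textbf{cut line} is a cut vertex of one of these graphs. We call $D$ \textbf{biconnected} if both graphs are connected, have at least three vertices, and have no cut vertex.

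\begin{Le}\label{split}
A set of rows which induces a disconnected graph can be divided into nonempty parts $R^-\preceq R^+$.
\end{Le}
\begin{proof}
Let $R^+$ be the component of a maximal row. Any row $y$ outside $R^+$ is contained in this maximal row. If $y\subseteq x$ and $x,x'\in R^+$ are adjacent, then $y\subseteq x'$, because $x'\subseteq y$ would give $x'\subseteq x$. So $y$ is contained in every row of $R^+$.
\end{proof}

In the following table each row of a diagram is written as the list of its columns. The diagram $N_j$ has $j$ lines.
\[
\begin{array}{l|l|l}
&\text{rows}&\text{as a skew diagram}\\ \hline
N_6&1,\ 2,\ 3&(3,2,1)/(2,1)\\
N_7&12,\ 23,\ 34&(4,3,2)/(2,1)\\
N_8&1,\ 12,\ 3,\ 34&(4,3,2,1)/(2^2)\\
N_9&12,\ 123,\ 34,\ 345&(5,4,3,2)/(2^2)\\
N_{10}&12,\ 12,\ 3,\ 34,\ 345&(5,4,3,2^2)/(2^3)\\
N_{11}&12,\ 123,\ 1234,\ 356,\ 356&\\
N_{12}&12,\ 12,\ 1234,\ 4,\ 456,\ 456&(6^2,4^2,2^2)/(3^3)\\
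N_{13}&123,\ 123,\ 12345,\ 45,\ 4567,\ 4567&(7^2,5^2,3^2)/(3^3)\\
N_{14}&123,\ 123,\ 123,\ 45,\ 45,\ 4567,\ 4567&(7^2,5^2,3^3)/(3^4)
\end{array}
\]
For even $j$ we have $N_j^T=N_j$, and for odd $j$ we have $\overline{N_j}=N_j$. The \textbf{obstructions} are the eighteen diagrams $N_j,\overline{N_j}$ ($j$ even) and $N_j,N_j^T$ ($j$ odd). This list is closed under transposition and complementation.

\begin{Sa}\label{main}
For any diagram $D$ the following are equivalent:
\begin{enumerate}
\item $[D]$ is multiplicity-free.
\item No subdiagram of $D$ is an obstruction.
\item Every biconnected subdiagram of $D$ is a skew diagram which satisfies the conditions of Theorem~\ref{skew}.
\end{enumerate}
\end{Sa}

For example, $D$ is multiplicity-free whenever its row graph or its column graph is a forest. We first check the obstructions and then study the diagrams which avoid them.

\begin{pro}\label{minimal}
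No obstruction is multiplicity-free, but all its proper subdiagrams are.
\end{pro}
\begin{proof}
It suffices to consider the $N_j$. For $j\neq11$ both claims are read off from Theorem~\ref{skew}, since deleting a line from a skew diagram leaves a skew diagram.

Uncrossing columns $4$ and $5$ of $N_{11}$ gives $\overline{N_{10}}$ and an empty column, so $\mult(N_{11})\geq2$. Deleting a row, or column $3$ or $4$, leaves either a chain and one further row, or two twin rows and a chain with at most two distinct members. These diagrams are multiplicity-free by Lemma~\ref{basic}(4). If we delete column $1$, the transpose of Theorem~\ref{glue} cuts the rest into the columns $\{2,3\}$ and $\{2,4,5,6\}$. If we delete column $5$, it cuts the rest into $\{4,6\}$ and $\{1,2,3,6\}$. Each of these pieces omits column $3$ or $4$ and so is multiplicity-free. Columns $2$ and $6$ are twins of $1$ and $5$.
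\end{proof}

\begin{Le}\label{three}
Three pairwise incomparable rows contain one of $N_6,\overline{N_6},N_7$.
\end{Le}
\begin{proof}
Restricted to these rows, the columns which are neither empty nor full have the types
$\{1\},\{1,2\},\{2\},\{2,3\},\{3\},\{1,3\}$. Incomparability says that of any two cyclically consecutive types at least one occurs. If all singletons or all pairs occur, we get $N_6$ or $\overline{N_6}$. Otherwise a singleton and the opposite pair are missing. Then the other four types occur and form $N_7$.
\end{proof}

\textbf{In the next three lemmas we assume that $D$ contains no obstruction, and that both its graphs are connected and have at least two vertices.}

By Lemma~\ref{three} and Dilworth's theorem, the rows form two chains $A,B$ and the columns form two chains $C,E$. Let $a\in A$ and $b\in B$ be adjacent. Every column in $a\setminus b$ is adjacent to every column in $b\setminus a$, so one of these sets lies in $C$ and the other in $E$. The choice is the same for two edges with a common vertex, since $a\subseteq a'$ gives $a\setminus b\subseteq a'\setminus b$. By connectedness we can name the chains so that
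\begin{equation}\label{orient}
a\setminus b\subseteq E,\quad b\setminus a\subseteq C,\qquad e\setminus c\subseteq A,\quad c\setminus e\subseteq B
\end{equation}
for all adjacent $a\in A$, $b\in B$ and all adjacent $c\in C$, $e\in E$. The last two inclusions follow from the first two, because a row in $e\setminus c$ is adjacent to a row in $c\setminus e$. This setting is preserved by each of the following:
\begin{itemize}
\item exchanging $A$ with $B$ and $C$ with $E$;
\item complementing $D$ and making one of these two exchanges;
\item transposing $D$ and replacing $(A,B,C,E)$ by $(E,C,B,A)$.
\end{itemize}

Two lines are \textbf{linked} if they belong to a common subdiagram which is a $2\times2$ identity matrix. A line is \textbf{regular} if neither it nor any line linked to it is a cut line. A \textbf{square} is a $4$-cycle of pairwise distinct lines in one of the two graphs.

\begin{Le}\label{regular}
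A regular line lies on no square. If it has two distinct neighbours, then it has a twin.
\end{Le}
\begin{proof}
By symmetry we consider rows. Let $a_1\subsetneq a_2$ in $A$ and $b_1\subsetneq b_2$ in $B$ form a square. Choose
\[c\in b_1\setminus a_2,\quad e\in a_1\setminus b_2,\quad u\in a_2\setminus a_1,\quad v\in b_2\setminus b_1.\]
Then $c\in C$ and $e\in E$. Comparing $u$ with $c$ or $e$, we see that $u$ contains both $b_1,b_2$ if $u\in C$, and neither if $u\in E$. Likewise $v$ contains both $a_1,a_2$ if $v\in E$, and neither if $v\in C$. If $u$ and $v$ lie in different chains, these eight lines form $N_8$ or $\overline{N_8}$. Hence:
\begin{equation}\label{same}
\text{in every square, $a_2\setminus a_1$ and $b_2\setminus b_1$ lie in one and the same chain.}
\end{equation}

We may assume that for our square this chain is $C$. Suppose that $c$ has a further neighbour $e'\in E$ besides $e$. By \eqref{orient} and \eqref{same} there are three cases.
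\begin{itemize}
\item $e'$ contains $a_1,a_2$ but neither of $b_1,b_2$. Then the columns $e,e',u,c,v$ give $N_9$.
\item $e'$ contains all four rows. Take $b_0\in c\setminus e'$. Then $a_1,a_2,b_0,b_1$ is a square with $e'\in b_1\setminus b_0$, against \eqref{same}.
\item $e'$ contains none of them. Take $a_3\in e'\setminus c$. Then $a_2,a_3,b_1,b_2$ is a square with $e'\in a_3\setminus a_2$, against \eqref{same}.
\end{itemize}
So $e$ is the only neighbour of $c$. As $e$ is also adjacent to $u$, it is a cut line. It is linked to all four rows, so none of them is regular.

Now let $b\in B$ be regular, with two distinct neighbours and no twin. Its neighbours form an interval of $A$, so we can choose neighbours $a_1\subsetneq a_2$ with no row of $A$ strictly between them. Divide the rows other than $b$ into
\[\{a\in A:a\subseteq a_1\}\cup\{b'\in B:b'\subsetneq b\}\quad\text{and}\quad\{a\in A:a\supseteq a_2\}\cup\{b'\in B:b'\supsetneq b\}.\]
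If an edge $ab'$ joined these two sets, then $b'$ would be adjacent to both $a_1$ and $a_2$, and $b$ would lie on a square. So $b$ is a cut line, a contradiction.
\end{proof}

\begin{Le}\label{path}
Let $a_1,b_1,a_2,b_2$ be an induced path in the row graph. Suppose that $b_1$, $a_2$ and all lines linked to one of them are regular. Then all columns in $C$ are equal or all columns in $E$ are equal.
\end{Le}
\begin{proof}
We may assume $a_1,a_2\in A$ and, after complementing, $a_1\subsetneq a_2$. The rows $a_1,b_2$ are comparable and $b_2\not\subseteq a_2$. So $a_1\subseteq b_2$, and hence $b_1\subsetneq b_2$. Fix $c\in b_1\setminus a_2$, and suppose that not all columns in $C$ are equal. By connectedness some $c'\in C$ distinct from $c$ has a common neighbour $e$ with $c$. Complementing, reversing the path and exchanging $A$ with $B$ preserves all our assumptions. So we may assume $c'\subsetneq c$.

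Choose $e_1\in a_1\setminus b_1$ and $e_2\in a_2\setminus b_2$. These columns are distinct, and every column in $b_1\setminus a_2$ is adjacent to both. By Lemma~\ref{regular} all columns in $b_1\setminus a_2$ are equal to $c$, and each of $c,b_1,a_2$ has a twin.

If $e\supseteq e_2$, then $e_2$ is also adjacent to $c'$ and we replace $e$ by $e_2$. So we may assume $e\subseteq e_2$, and then $e$ misses $a_1,b_1,b_2$. It contains $a_2$, since otherwise a row in $e\setminus c$ would form a square with $a_2,b_1,b_2$. Thus $e$ is linked to $a_2$. Having the distinct neighbours $c$ and $c'$, it has a twin.

The column $c'$ misses $a_1$ and $a_2$. Being distinct from $c$, it also misses $b_1$. Take $b'\in c'\setminus e$. Then $b'\in B$, $b'\supsetneq b_1$, and $b'$ is adjacent to $a_2$. It is not adjacent to $a_1$, as $a_1,a_2,b_1,b'$ would be a square. Since $c'\in b'\setminus a_1$, we get $a_1\subseteq b'$. On the columns $c,c,c',e_1,e,e$, where a repetition stands for a twin, we now have
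\[a_1=\{e_1\},\quad a_2=\{e_1,e,e\},\quad b_1=\{c,c\},\quad b'=\{c,c,c',e_1\}.\]
Together with the twins of $a_2$ and $b_1$ this is $N_{12}$, a contradiction.
\end{proof}

\begin{Le}\label{core}
If $D$ is biconnected, then it is a skew diagram which satisfies the conditions of Theorem~\ref{skew}.
\end{Le}
\begin{proof}
All lines are regular and have at least two neighbours. If the row graph has an induced path with four vertices, Lemma~\ref{path} applies. Otherwise it is complete bipartite and has no square. In both cases one of the four chains consists of equal lines. By symmetry let $B$ consist of $t\geq2$ equal rows.

By \eqref{orient}, each row in $B$ is equal to the set $C$. Moreover the smallest row $a_-$ of $A$ is a nonempty subset $E_0$ of $E$, and the largest row $a_+$ contains $E$ and misses a nonempty subset $C_0$ of $C$. Put $C_1=C\setminus C_0$ and $E_1=E\setminus E_0$.

There is no row $a\in A$ such that $a\setminus a_-$ meets $E$ and $a_+\setminus a$ meets $C$. Indeed, these two columns, one column from each of $E_0$ and $C_0$, the rows $a_-,a,a_+$ and two rows of $B$ would form $N_9^T$. In particular there is no edge between $C_1$ and $E_1$. Hence $|E_0|\geq2$ if $C_1\neq\emptyset$, and $|C_0|\geq2$ if $E_1\neq\emptyset$.

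Suppose $a_-\subsetneq a\subsetneq a_+$ in $A$, and take $u\in a\setminus a_-$ and $v\in a_+\setminus a$. Consider the rows $a_-,a,a_+$ and two rows of $B$. In each of the three possible cases we add columns to $u,v$ and find an obstruction:
\begin{itemize}
\item $u,v\in E$: one column of $E_0$ and two of $C_0$ give $N_{10}$.
\item $u,v\in C$: two columns of $E_0$ and one of $C_0$ give $\overline{N_{10}}$.
\item $u\in C$, $v\in E$: two columns of $E_0$ and two of $C_0$ give $N_{11}$.
\end{itemize}
So every row of $A$ is equal to $a_-$ or $a_+$.

If $a_-=a_+$, then $D$ consists of two disconnected rectangles and we are done. Otherwise let $a_-$ occur $p$ times and $a_+$ occur $q$ times. Arrange the rows as $a_-,a_+,B$ from top to bottom and the columns as $C_0,C_1,E_1,E_0$ from left to right. We get a basic skew diagram in which $\mu$ is a fat hook and $\nu$ is a rectangle. The segments of its inner and outer boundary have lengths
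\[t,\ |C_0|,\ q,\ |C_1|+|E_1|,\ p,\ |E_0|\qquad\text{and}\qquad|C|,\ t,\ |E|,\ p+q.\]
The conditions of Theorem~\ref{skew} hold unless $s_{in}\geq2$ and $s_{out}\geq3$. In that case $D$ contains $N_{14}$ if $C_1=\emptyset$, it contains $\overline{N_{14}}$ if $E_1=\emptyset$, and it contains $N_{13}^T$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{minimal} shows that (1) implies (2), and Lemma~\ref{core} shows that (2) implies (3). We deduce (1) from (3) by induction on the number of lines. We may assume that $D$ has at least three rows and three columns and is not biconnected. After transposing if necessary, there is a row whose deletion leaves a disconnected row graph. By Lemma~\ref{split} and Theorem~\ref{glue}, $\mult(D)$ is at most the product of the values for two proper subdiagrams. Both values are $1$ by induction.
\end{proof}

\section{Finitely many variables}\label{sec:var}
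We now ask when $s_D(x_1,\dots,x_m)$ is multiplicity-free. If a column has more than $m$ boxes, this polynomial is zero. A column with exactly $m$ boxes has only one minor, so it contributes a factor $x_1\cdots x_m$ and can be deleted. We may therefore assume that all columns have fewer than $m$ boxes.

Suppose that the columns form two chains $c_1\subseteq\dots\subseteq c_p$ and $e_1\subseteq\dots\subseteq e_q$. Let $D^{(m)}$ be the diagram with $m$ rows whose columns form two chains $c_i'$, $e_j'$ with
\[|c_i'|=|c_i|,\qquad|e_j'|=|e_j|,\qquad|c_i'\cup e_j'|=\min(m,|c_i\cup e_j|).\]
These numbers determine $D^{(m)}$ by inclusion and exclusion. Its existence is shown in the proof below.

\begin{Sa}\label{variables}
Let all columns of $D$ have fewer than $m$ boxes. Then $s_D(x_1,\dots,x_m)$ is multiplicity-free if and only if no three columns of $D$ are pairwise incomparable and $D^{(m)}$ contains no obstruction.
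\end{Sa}
\begin{proof}
Suppose first that three columns are pairwise incomparable. Adding a column with fewer than $m$ boxes preserves the condition $l(\nu)\leq m$ in Lemma~\ref{basic}(2). So we may assume that $D$ has only these three columns. By Lemma~\ref{three} some of its rows form $N_6$, $\overline{N_6}$ or $N_7^T$. Each column has $h$ boxes in this subdiagram, where $h=1,2,2$ respectively. The partitions $(2,1)$, $(3,2,1)$, $(3,2,1)$ respectively have multiplicity $2$ in it, and their length is $h+1$.

Uncross the other rows until they form a chain. This terminates, because the sum of the squared row lengths increases. The column lengths do not change, so at most $m-1-h$ of these rows are now nonempty. Lemma~\ref{basic}(2) and (3) give a partition $\nu$ with $l(\nu)\leq m$ and $\mult(D,\nu)\geq2$.

Otherwise the columns form two chains. The space $P_D(m)$ is spanned by the coordinates of the tensor
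\[v(X)=\bigotimes_c\ \bigwedge_{r\in c}X_r,\]
so it is dual to the span of the $v(X)$ for generic $X$. For generic $X$ the spans of the vectors indexed by the $c_i$ and by the $e_j$ form two flags in $\mathbb C^m$. The sum of two of these spaces has dimension $\min(m,|c_i\cup e_j|)$. By the Bruhat decomposition all pairs of flags with these dimensions form a single $GL_m$-orbit, which contains a pair of coordinate flags. This pair defines $D^{(m)}$, and generic matrices for $D^{(m)}$ give the same orbit. Hence $P_D(m)\cong P_{D^{(m)}}(m)$. All constituents of $[D^{(m)}]$ have at most $m$ rows, so Theorem~\ref{main} finishes the proof.
\end{proof}

For skew diagrams a numerical form of the criterion is given in \cite{GHO}.

\section{Bounded multiplicities}\label{sec:bounded}
Fix $M\geq1$. We call $D$ \textbf{critical} if $\mult(D)>M$, while all proper subdiagrams have multiplicities at most $M$. For $M=1$ these are the eighteen obstructions.

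\begin{Sa}\label{finite}
For every $M$ there are only finitely many critical diagrams.
\end{Sa}

We start with two lower bounds.

\begin{Le}\label{lower}
\leavevmode
\begin{enumerate}
\item If the rows of $D$ are divided into $R^-\preceq R^+$, then $\mult(D)\geq\mult(D|R^-)\mult(D|R^+)$.
\item A critical diagram does not contain $M+1$ subdiagrams which are not multiplicity-free and have pairwise disjoint sets of columns. The same holds for rows.
\end{enumerate}
\end{Le}
\begin{proof}
(1) Take $X$ square, with the rows $R^+$ first, and write it in blocks $X_{ij}$ with $X_{11}$ of size $|R^+|$. Let $t$ columns meet $R^-$. They are full in $D|R^+$, and we let $D_1$ be $D|R^+$ without them. For highest weight vectors $f$ of $D_1$ and $g$ of $D|R^-$ form
\[f(X_{11})\,\det(X_{11})^t\,g(X_{22}-X_{21}X_{11}^{-1}X_{12}).\]
A minor of the Schur complement, multiplied by $\det X_{11}$, is the corresponding bordered minor of $X$. So this is a highest weight vector of $D$, and its weight depends only on the weights of $f$ and $g$. The entries of $X_{11}$ and of the Schur complement are algebraically independent, so the construction is injective on tensor products.

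(2) For nonzero finite-dimensional spaces $V,W$ of polynomials, leading monomials show that $\dim VW\geq\dim V+\dim W-1$. Take $M$ of the subdiagrams and extend each of them to all rows. Each has a space of highest weight vectors of one weight and of dimension at least $2$. Multiplying these spaces gives a multiplicity at least $M+1$ in a proper subdiagram, a contradiction. For rows we transpose.
\end{proof}

Let $T(D)$ be the directed graph on the lines of $D$ with an arc $r\to c$ if the row $r$ has a box in the column $c$, and an arc $c\to r$ otherwise. Complementing reverses all arcs. Passing to $\overline D{}^{\,T}$ preserves $T(D)$ and exchanges rows with columns. Two lines are linked exactly when they lie on a directed $4$-cycle.

A \textbf{geodesic} is a shortest directed path $v_0\to\dots\to v_L$ between its ends. Let $d(v)\in\mathbb N\cup\{\infty\}$ be the directed distance from $v_0$ to $v$. The following facts are immediate:
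\begin{itemize}
\item If one of $v,w$ is a row, the other is a column, and $d(v)>d(w)+1$, then $v\to w$.
\item Rows with $d(r')>d(r)+2$ satisfy $r\subseteq r'$. For columns the inclusion is reversed.
\item The values of $d$ on two linked lines differ by at most $3$.
\item Four consecutive vertices of the geodesic form a directed cycle. So its rows form an induced path in the row graph, and likewise its columns.
\end{itemize}
If $T(D)$ is strongly connected, then both graphs of $D$ are connected. Indeed, for a division $R^-\preceq R^+$ no arc leaves the set formed by $R^-$ and the columns meeting $R^-$.

\begin{Le}\label{short}
If $D$ is critical, every geodesic in $T(D)$ has length less than $201(M+1)$.
\end{Le}
\begin{proof}
Suppose not. By Lemma~\ref{lower}(2) there is an $s$ with $s+200\leq L$ such that the lines with $s\leq d\leq s+200$ form a multiplicity-free subdiagram. Let $W$ be its strong component containing $v_s,\dots,v_{s+200}$. A line $v$ with $d(v)=j$ and $s+3\leq j\leq s+197$ belongs to $W$, since $v_{j+3}\to v\to v_{j-3}$.

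Choose $j$ within $1$ of $s+40$ such that $v_j$ is a row. We apply Lemma~\ref{path} to $W$ and the path $v_j,v_{j+2},v_{j+4},v_{j+6}$. Its conclusion fails, because the column graph also contains an induced path with four vertices. So $W$ has a cut line within two links of $v_{j+2}$ or $v_{j+4}$, and this line satisfies $j-4\leq d\leq j+10$. The same holds near $s+100$ and $s+160$. Two of these three cut lines are of the same kind. By symmetry we may assume that they are rows $r,r'$, with
\[s+35\leq d(r),\qquad d(r)+40\leq d(r')\leq s+171.\]

Lemma~\ref{split} divides the rows of $W$ other than $r$ into $R^-\preceq R^+$, where the inclusions hold in $W$. Both parts contain a neighbour of $r$, say $\rho^-$ and $\rho^+$, and $|d(\rho^\pm)-d(r)|\leq2$. A row with $d\geq d(\rho^+)+6$ contains the column $v_{d(\rho^+)+3}$, which $\rho^+$ misses, so it is not in $R^-$. Arguing in the same way with $\rho^-$, we get
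\begin{equation}\label{levels}
d\leq d(r)+6\ \text{ on }R^-,\qquad d\geq d(r)-6\ \text{ on }R^+.
\end{equation}

Add each row outside $W$ to $R^-$ if it has $d\leq s+2$, and to $R^+$ otherwise. Then \eqref{levels} still holds. We claim that $R^-\preceq R^+$ in $D$. Let $\rho\in R^-$ and $\rho'\in R^+$. If $d(\rho')>d(\rho)+2$, then $\rho\subseteq\rho'$. Otherwise both values lie within $8$ of $d(r)$. Then both rows belong to $W$, and every column outside $W$ contains both or neither. This proves the claim.

In the same way $r'$ gives a division $Q^-\preceq Q^+$ of the other rows of $D$. Put
\[R_1=R^-\cup\{r\},\qquad R_2=(R^+\cap Q^-)\cup\{r,r'\},\qquad R_3=Q^+\cup\{r'\}.\]
Applying Theorem~\ref{glue} twice gives $\mult(D)\leq\prod_i\mult(D|R_i)$. The rows in $R_2$ lie in $W$, and the columns outside $W$ are full or empty on them. So $\mult(D|R_2)=1$. By \eqref{levels} and its analogue for $r'$ we have $R_1\preceq R_3$, and the row $v_{d(r)+10}$ lies in neither set. Lemma~\ref{lower}(1) now gives
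\[\mult(D)\leq\mult(D|(R_1\cup R_3))\leq M,\]
a contradiction.
\end{proof}

\begin{Le}\label{apex}
There is a number $L_0$, depending only on $M$, with the following property. From every critical diagram $D$ we can delete a set $Z$ of at most $7M$ columns so that the remaining diagram $D_0$ is multiplicity-free and all geodesics in $T(D_0)$ have length at most $L_0$.
\end{Le}
\begin{proof}
Take a maximal family of obstructions in $D$ with pairwise disjoint sets of columns, and let $Z$ consist of their columns. Then $|Z|\leq7M$ by Lemma~\ref{lower}(2), and $D_0$ is multiplicity-free by Theorem~\ref{main}.

Put $n=M+2$. A geodesic $r_1\to c_1\to\dots\to r_n\to c_n$ which starts in a row forms the diagram $Y$ with rows $r_i=\{c_1,\dots,c_{i-2},c_i\}$. Let $\kappa=(n,n-2,n-3,\dots,2,1,1)$. The row lengths of $Y$ form $\kappa$ with one box removed from the part $n$. For $2\leq i<n$, uncross $r_i$ with $r_{i+1}$, then their union with $r_{i+2}$, and so on up to $r_n$. The row lengths now form $\kappa$ with one box removed from a part $i-1$. So $[Y]$ contains $n-1$ different partitions obtained from $\kappa$ by removing a box, and $s_\kappa$ has multiplicity at least $M+1$ in $s_Ys_1$. Hence the disconnected union of $Y$ and a single box is not a proper subdiagram of $D$ or of $\overline D$.

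Let $v_0\to\dots\to v_L$ be a geodesic in $T(D_0)$, and let $\delta(v)$ be the minimum of $L$ and the distance from $v_0$ to $v$ in $T(D_0)$. We claim that there is a $K$, depending only on $M$, such that
\begin{equation}\label{jump}
\rho\to z\to\rho'\ \text{ with }z\in Z\quad\text{implies}\quad\delta(\rho')\leq\delta(\rho)+K.
\end{equation}
All columns $v_i$ with $\delta(\rho)+3\leq i\leq\delta(\rho')-3$ contain $\rho'$ and miss $\rho$. If this range is long enough, it contains $3(M+1)$ disjoint stretches of $2n+1$ consecutive vertices, each beginning and ending with a row.

If $z$ contained no row of some stretch, then $\rho$, $z$ and the first $2n$ vertices of the stretch would form the disconnected union of $Y$ and a box. If $z$ contained all its rows, the same would happen in $\overline D$ with $\rho'$ and the reversed stretch. So in every stretch $z$ contains a row and misses a row.

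Group the stretches into $M+1$ consecutive triples. In each triple take a row in $z$ from the first stretch, a row outside $z$ from the third, and the first two columns of the second. These two columns miss the first row and contain the other. So they and $z$ are pairwise incomparable on the rows of the triple. By Lemma~\ref{three} we obtain $M+1$ obstructions with disjoint sets of rows. This contradicts Lemma~\ref{lower}(2) and proves \eqref{jump}.

A shortest path from $v_0$ to $v_L$ in $T(D)$ visits each $z\in Z$ at most once. Along any arc not meeting $Z$ the value of $\delta$ increases by at most $1$. By Lemma~\ref{short} we get $L\leq201(M+1)+7MK$.
\end{proof}

It remains to encode critical diagrams by words. Such encodings by distance layers are used for bipartite permutation graphs by Korpelainen and Lozin \cite{KL}. We need Higman's lemma \cite{Hig}: the finite sequences over a well-quasi-ordered set are well-quasi-ordered by embedding as subsequences with termwise domination.

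\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that there are infinitely many critical diagrams. For each choose $Z$ and $D_0$ as in Lemma~\ref{apex}. We may assume that $|Z|$ is the same for all of them. Number the columns in $Z$, and label every row by the set of those which it contains.

Consider a strong component of $T(D_0)$ with more than one vertex, and its chains $A,B,C,E$ as in \eqref{orient}. Let $V_i$ be the set of its lines at distance $i$ from a smallest row $a$ of $A$, where $0\leq i\leq L_0$. By \eqref{orient} every column in $C$ misses $a$, so $V_1\subseteq E$. A row in $V_2$ does not contain $a$, so $V_2\subseteq B$. For $i\geq3$, a line in $V_i$ is adjacent to the line two steps before it on a geodesic from $a$. By induction every $V_i$ lies in one of the four chains.

Order each layer of rows by inclusion and each layer of columns by reverse inclusion, breaking ties arbitrarily. Two consecutive layers can then be merged so that a row contains a column exactly when it comes after it. Inserting $V_1,V_2,\dots$ in turn, we get one linear order on the component which extends all these merges. List the lines in this order, and record for each its layer index and, for a row, its label. This word over a fixed finite alphabet determines the component: arcs between consecutive layers are given by the order, and all other arcs go from the higher layer to the lower. A component with one vertex is a single letter, with index $0$ for a row and $1$ for a column.

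Order the components so that all arcs between them point forward. Then $D$ is encoded by a finite sequence of words. By Higman's lemma, applied twice, one of our infinitely many sequences embeds into another. The embedding preserves arcs and labels. So one critical diagram is a subdiagram of a different one, which is impossible.
\end{proof}

\section{Stanley symmetric functions and quantum Schubert calculus}
For $w\in S_n$ let $D(w)$ be the $n\times n$ diagram with boxes $(i,j)$ for $i<j$ and $w(i)>w(j)$. Up to the order of the columns this is the Rothe diagram, and $s_{D(w)}$ is the Stanley symmetric function $F_w$ (see \cite{Kra,RS} and \cite[Section 2]{BP}).

\begin{Cor}\label{stanley}
For every $M$, the permutations $w$ for which all Schur coefficients of $F_w$ are at most $M$ are characterized by avoiding finitely many patterns. For $M=1$ patterns of length at most $14$ suffice, and $14$ is best possible.
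\end{Cor}
\begin{proof}
The diagram of the pattern of $w$ at a set $I$ of positions is the subdiagram of $D(w)$ on $I\times I$. Conversely, a subdiagram of $D(w)$ with $j$ lines is contained in the diagram of a pattern of length at most $j$. So the first claim follows from Theorem~\ref{finite}, and the bound $14$ from Theorem~\ref{main}. For
\[w=(4,5,6,1,2,3,9,10,13,14,7,8,11,12)\]
the nonempty lines of $D(w)$ form $N_{14}$, and each position carries exactly one of them. By Proposition~\ref{minimal}, $F_w$ is not multiplicity-free, but this fails for no proper pattern.
\end{proof}

\begin{Bem}
For this permutation $F_w=s_{(3^3)}s_{(4^2,2^2)}$, so the failure of the bound $11$ can already be derived from \cite{Ste}. The new part of the statement for $M=1$ is the upper bound.
\end{Bem}

Now let $\mu,\nu\subseteq(k^l)$, and consider the product $\sigma_\mu*\sigma_\nu$ in the small quantum cohomology ring of $Gr(l,\mathbb C^{k+l})$. Let $\lambda=\nu^\vee$ be the rotated complement of $\nu$ in $(k^l)$. Extend $\lambda$ to all integer indices by $\lambda_{i+l}=\lambda_i-k$. Postnikov \cite{Pos} showed that the coefficient of $q^d$ in $\sigma_\mu*\sigma_\nu$ is zero unless
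\[0\leq\lambda_{i-d}+d-\mu_i\leq k\qquad(1\leq i\leq l).\]
In that case let $\lambda/d/\mu$ be the toric diagram with $l$ rows and with columns $\mathbb Z/k\mathbb Z$, whose $i$-th row consists of the residues of the integers $j$ with $\mu_i<j\leq\lambda_{i-d}+d$.

\begin{Cor}\label{quantum}
Under these inequalities, the coefficient of $q^d$ in $\sigma_\mu*\sigma_\nu$ is a multiplicity-free sum of Schubert classes if and only if $\lambda/d/\mu$ contains none of the eighteen obstructions.
\end{Cor}
\begin{proof}
By \cite{Pos}, the coefficient of $q^d\sigma_{\alpha^\vee}$ in $\sigma_\mu*\sigma_\nu$ is the coefficient of $s_\alpha$ in the toric Schur polynomial of $D=\lambda/d/\mu$. Pawlowski \cite{Paw} proved Postnikov's conjecture that this polynomial is $s_D(x_1,\dots,x_l)$. As $D$ has $l$ rows, Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} S. Billey, B. Pawlowski, \emph{Permutation patterns, Stanley symmetric functions, and generalized Specht modules}, J. Combin. Theory Ser. A 127 (2014), 85--120.
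\bibitem{GHO} S. Gao, R. Hodges, G. Orelowitz, \emph{Multiplicity-free skew Schur polynomials}, arXiv:2010.14645.
\bibitem{Gut} C. Gutschwager, \emph{On multiplicity-free skew characters and the Schubert calculus}, Ann. Comb. 14 (2010), 339--353; arXiv:math/0608145.
\bibitem{Hig} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem{JP} G. D. James, M. H. Peel, \emph{Specht series for skew representations of symmetric groups}, J. Algebra 56 (1979), 343--364.
\bibitem{KL} N. Korpelainen, V. Lozin, \emph{Bipartite induced subgraphs and well-quasi-ordering}, J. Graph Theory 67 (2011), 235--249.
\bibitem{Kra} W. Kra\'skiewicz, \emph{Reduced decompositions in Weyl groups}, European J. Combin. 16 (1995), 293--313.
\bibitem{Mag} P. Magyar, \emph{Borel--Weil theorem for configuration varieties and Schur modules}, Adv. Math. 134 (1998), 328--366.
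\bibitem{Paw} B. Pawlowski, \emph{A representation-theoretic interpretation of positroid classes}, arXiv:1612.00097.
\bibitem{Pos} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005), 473--509.
\bibitem{RS} V. Reiner, M. Shimozono, \emph{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A 82 (1998), 1--73.
\bibitem{Ste} J. R. Stembridge, \emph{Multiplicity-free products of Schur functions}, Ann. Comb. 5 (2001), 113--121.
\bibitem{TY} H. Thomas, A. Yong, \emph{Multiplicity-free Schubert calculus}, Canad. Math. Bull. 53 (2010), 171--186.
\end{thebibliography}

\end{document}
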